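\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,a4wide,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{Best uniform approximation by hyperbolic cross polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W^r_q$ be the class of periodic functions of $d\ge2$ variables whose mixed derivative of order $r$ lies in the unit ball of $L^q$. How well can it be approximated in the uniform norm by polynomials with frequencies in the hyperbolic cross of size $N$? The answer was known for $q\le 2$. We show that the error has order $N^{-r+1/q}$ for every $q<\infty$, and order $N^{-r}(\log N)^{d-1}$ for $q=\infty$. We also find the order for the Nikol'skii class $H^r_\infty$ in all dimensions.
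\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\T=\R/\Z$, let $e(t)=e^{2\pi i t}$, and for $t\in\T$ let $|t|$ be the distance from $t$ to $0$. Fix $d\ge2$. The Fourier coefficients of a measure $\mu$ on $\T^d$ are $\hat\mu(\xi)=\int e(-\xi\cdot x)\,d\mu(x)$, and $\|\mu\|$ is its total variation. For an integer $N\ge2$, the hyperbolic cross is the set
$$\Gamma(N)=\Big\{\xi\in\Z^d:\ \prod_{j=1}^d\max(1,|\xi_j|)\le N\Big\},$$
and $\mathcal T(N)$ is the space of trigonometric polynomials with spectrum in $\Gamma(N)$. For a class $\mathbf F\subset C(\T^d)$ we put
$$E_N(\mathbf F)=\sup_{f\in\mathbf F}\ \inf_{t\in\mathcal T(N)}\|f-t\|_\infty .$$
The infimum is the least norm of a continuous function that has the same Fourier coefficients as $f$ outside $\Gamma(N)$.

Given $r>0$ and $\alpha\in\R^d$, the Bernoulli kernel $F(x)=\prod_jF_j(x_j)$ is defined by
$$\hat F_j(0)=1,\qquad \hat F_j(\xi)=|\xi|^{-r}e^{-i\pi\alpha_j\operatorname{sgn}(\xi)/2},\quad \xi\ne0 .$$
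The class of functions with bounded mixed derivative is $W^r_q=\{F*\psi:\|\psi\|_q\le1\}$. Its elements are continuous if $r>1/q$. Constants in $\lesssim$ and $\asymp$ may depend on $d$, $r$, $\alpha$ and the exponents involved, but never on $N$.

The approximation of these classes by $\mathcal T(N)$ has been studied since the work of Babenko \cite{Bab}; see \cite{DTU,T18}. For $1<q<\infty$, partial Fourier sums approximate $W^r_q$ uniformly with an error of order $N^{-r+1/q}(\log N)^{(d-1)(1-1/q)}$. Temlyakov \cite{T86} found that the best approximation is smaller when $q\le2$.

\begin{theorem}[Temlyakov]\label{old}
If $1\le q\le2$ and $r>1/q$, then $E_N(W^r_q)\asymp N^{-r+1/q}$.
\end{theorem}

At the other end of the scale, summing the dyadic blocks gives $E_N(W^r_\infty)\lesssim N^{-r}(\log N)^{d-1}$. For $d=2$, the order of the Kolmogorov widths found in \cite{T98} gives the lower bound $N^{-r}(\log N)^{1/2}$. To our knowledge, the following problem has remained open in every dimension $d\ge2$; see \cite[Section 4]{DTU} for the state of the subject.

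\begin{problem}\label{prob W}
Find the order of $E_N(W^r_q)$ for $2<q\le\infty$.
\end{problem}

There is a companion question for classes defined by mixed differences. Let $\chi$ be a smooth even function that equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. Put $\phi_0=\chi$ and $\phi_k(\xi)=\chi(2^{-k}\xi)-\chi(2^{1-k}\xi)$ for $k\ge1$. For $s\in\N_0^d$, let $|s|=s_1+\dots+s_d$ and let $A_s$ be the Fourier multiplier with symbol $\prod_j\phi_{s_j}(\xi_j)$. The Nikol'skii class $H^r_q$ consists of the functions with $\|A_sf\|_q\le2^{-r|s|}$ for all $s$. Using Riesz products, Temlyakov \cite{T82} proved that $E_N(H^r_\infty)\asymp N^{-r}\log N$ when $d=2$.

\begin{problem}\label{prob H}
Find the order of $E_N(H^r_\infty)$ for $d\ge3$.
\end{problem}

The next two theorems solve Problem \ref{prob W}. The logarithm appears at the endpoint $q=\infty$, with the largest possible exponent, and nowhere else.

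\begin{theorem}\label{endpoint}
For all $d\ge2$, $r>0$ and $\alpha\in\R^d$,
$$E_N(W^r_\infty)\asymp N^{-r}(\log N)^{d-1}.$$
\end{theorem}

\begin{theorem}\label{finite}
For all $d\ge2$, $1\le q<\infty$, $r>1/q$ and $\alpha\in\R^d$,
$$E_N(W^r_q)\asymp N^{-r+1/q}.$$
\end{theorem}

The class $W^r_\infty$ lies in a constant multiple of $H^r_\infty$, and the upper bound by summation of blocks holds for the larger class. So Theorem \ref{endpoint} also answers Problem \ref{prob H}.

\begin{corollary}
For all $d\ge2$ and $r>0$ we have $E_N(H^r_\infty)\asymp N^{-r}(\log N)^{d-1}$.
\end{corollary}

Our method shares its use of duality and Riesz products with the paper of Kulikov, Saucedo and Tikhonov \cite{KST} on prescribing the Fourier coefficients of a continuous function with sparse spectrum. They pass by duality to measures whose Fourier coefficients vanish on a given set. The relevant multiplier can be changed freely on that set, and they use this freedom to obtain a weak-type estimate. Their obstructions are Riesz products with a carefully placed spectrum.

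In our setting, the Hahn--Banach theorem gives
\begin{equation}\label{dual}
E_N(W^r_q)=\sup\big\{\|F^**\mu\|_{q'}:\ \|\mu\|\le1,\ \hat\mu=0\text{ on }\Gamma(N)\big\},
\end{equation}
where $1/q+1/q'=1$ and $F^*(x)=F(-x)$. This is the Bernoulli kernel with parameter $-\alpha$, and since $\alpha$ is arbitrary we write $F$ for it when using \eqref{dual}. To prove Theorem \ref{finite} we change the multiplier inside $\Gamma(N)$. One fixed change is enough for $q\le 2$. For $q>2$ we let the change depend on the measure and on the point, which leads to the key inequality \eqref{key}.

To prove Theorem \ref{endpoint} we average Riesz products over a digital net of Faure's type \cite{Fau}, described through Taylor coefficients as in \cite{CS}. The phases are chosen as in a random tree code (cf.\ \cite{Sch}), so that different partial products are almost disjoint. For partial products of a single sequence, lower bounds in $L^1$ of this kind are due to Lata\l a \cite{Lat}; see \cite{KW} for a related use of Riesz products. Apart from textbook facts, the proofs are self-contained. In particular, they do not use Theorem \ref{old}.

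Theorem \ref{endpoint} is proved in Section \ref{s2}. Section \ref{s3} derives Theorem \ref{finite} from the inequalities \eqref{key} and \eqref{key infty}, and Section \ref{s4} proves them. Section \ref{s5} treats Nikol'skii and Besov classes.

\section{Proof of Theorem \ref{endpoint}}\label{s2}

Call a sequence $(\kappa_k)_{k\ge0}$ of trigonometric polynomials on $\T$ \emph{admissible} if $\deg\kappa_k\le2^{k+2}$ and, for every $M>0$,
\begin{equation}\label{adm}
|\kappa_k(t)|+2^{-k}|\kappa_k'(t)|\le C_M(1+2^k|t|)^{-M}.
\end{equation}
By Poisson summation, the polynomials $\kappa^j_k$ with coefficients $2^{k(r-1)}\phi_k(\xi)\hat F_j(\xi)$ form an admissible sequence for each $j$. With $\kappa_s(x)=\prod_j\kappa^j_{s_j}(x_j)$ we have
\begin{equation}\label{blocks}
F=\sum_s2^{(1-r)|s|}\kappa_s,\qquad \|\kappa_s\|_p\lesssim2^{-|s|/p},\quad 1\le p\le\infty .
\end{equation}
If $\hat\mu=0$ on $\Gamma(N)$, then $\kappa_s*\mu=0$ whenever $2^{|s|+2d}\le N$. So \eqref{dual} and \eqref{blocks} give the upper bound
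$$E_N(W^r_\infty)\lesssim\sum_{|s|>\log_2N-2d}2^{-r|s|}\lesssim N^{-r}(\log N)^{d-1}.$$

We turn to the lower bound. Fix a prime $b\ge d$. The construction uses a small number $\eps$ and large integers $D,\lambda,\ell$, to be chosen in this order. We always assume that $\eps\le1/2$, $\lambda\ge8D$, $\lambda^r\ge2$ and $\ell\ge d$. Until they are chosen, implicit constants do not depend on these four parameters. We will find a trigonometric polynomial $\mu$ such that
\begin{equation}\label{goal}
\|\mu\|_1\le2,\qquad \hat\mu=0\text{ on }\Gamma(N)\text{ if }2^dN<\lambda^{\ell+1},\qquad \|F*\mu\|_1\gtrsim\ell^{d-1}\lambda^{-r(\ell+1)}.
\end{equation}

\medskip
\textbf{The Riesz products.}
Let $u\ge0$ be the Fej\'er kernel of degree $D-1$, normalized by $\|u\|_2=1$. Put $K=u^2$ and $\beta=\int u$. Then $\int K=1$ and $\beta\lesssim D^{-1/2}$. As $D\to\infty$ the kernels $K$ form an approximate identity, so we may assume that $\hat K(1)\ge1/2$ and $\sqrt b\,\beta\le1/2$.

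We consider words $w$ of length $|w|\le\ell$ in the alphabet $\F_b$. We write $w|_k$ for the prefix of length $k$, and $w^-$ for $w$ without its last letter. For every $j\in\{1,\dots,d\}$ and every nonempty word $w$, choose a phase $c_j(w)\in\T$ uniformly at random, all independently. Define
$$R^j_w(x)=\prod_{k=1}^{|w|}K\big(\lambda^kx-c_j(w|_k)\big),\qquad R^j_\emptyset=1 .$$
Then $R^j_w\ge0$ and
\begin{equation}\label{degree}
\deg R^j_w\le4D\lambda^{|w|}\le\tfrac12\lambda^{|w|+1}.
\end{equation}
If $R$ is a polynomial of degree less than $\lambda^k$ and $\Psi\in L^1(\T)$, then
\begin{equation}\label{indep}
\int R(x)\Psi(\lambda^kx)\,dx=\int R\cdot\int\Psi .
\end{equation}
In particular, $\int R^j_w=1$. Put $\Delta^j_\emptyset=1$ and, for $|w|=k\ge1$,
$$\Delta^j_w(x)=R^j_w(x)-R^j_{w^-}(x)=R^j_{w^-}(x)\,(K-1)\big(\lambda^kx-c_j(w)\big).$$
By \eqref{degree}, the spectrum of this polynomial lies in $\{|\xi|\ge\lambda^k/2\}$.

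\medskip
\textbf{The measure.}
Let $Q$ be a uniformly random polynomial over $\F_b$ of degree less than $\ell$. Let $y_j(Q)\in\F_b^\ell$ list its coefficients in the expansion in increasing powers of $X-j$. Set
$$\mu(x)=\E_Q\prod_{j=1}^dR^j_{y_j(Q)}(x_j)-b^{-d\ell}\sum_{y_1,\dots,y_d\in\F_b^\ell}\ \prod_{j=1}^dR^j_{y_j}(x_j).$$
This is a difference of two probability densities, so $\|\mu\|_1\le2$. Since $R^j_y=\sum_{k=0}^\ell\Delta^j_{y|_k}$, we have $\mu=\sum_{s\in\{0,\dots,\ell\}^d}\mu_s$, where
$$\mu_s(x)=b^{-|s|}\sum_{w:\,|w_j|=s_j}g(w)\prod_j\Delta^j_{w_j}(x_j),\qquad g(w)=b^{|s|}\,\mathbb P\big(y_j(Q)|_{s_j}=w_j\ \forall j\big)-1 .$$
Here $w=(w_1,\dots,w_d)$ is a tuple of words. Clearly $b^{-|s|}\sum_w|g(w)|\le2$.

The prefix $y_j(Q)|_{s_j}$ records the residue of $Q$ modulo $(X-j)^{s_j}$. By the Chinese remainder theorem, the tuple of these prefixes is uniformly distributed if $|s|\le\ell$, and it determines $Q$ if $|s|\ge\ell$. Therefore
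\begin{equation}\label{g}
g(w)=0\ \text{ if }|s|\le\ell,\qquad g(w)\in\{-1,\,b-1\}\ \text{ if }|s|=\ell+1 .
\end{equation}
On the spectrum of $\mu_s$ we have $\prod_j\max(1,|\xi_j|)\ge2^{-d}\lambda^{|s|}$. Together with \eqref{g}, this proves the second property in \eqref{goal}.

\medskip
\textbf{The action of $F$.}
Choose trigonometric polynomials $\tilde F_j$ with $\|F_j-\tilde F_j\|_1\le\eps$, and put $\Psi_j=\tilde F_j*(K-1)$. Then
$$\|\Psi_j\|_1\lesssim1,\qquad|\hat\Psi_j(1)|\ge\tfrac14,\qquad\|\Psi_j\|_\infty\le B:=2\max_i\|\tilde F_i\|_\infty ,$$
and $B$ does not depend on $D$, $\lambda$ or $\ell$. We claim that for $|w|=k\ge1$,
\begin{equation}\label{action}
F_j*\Delta^j_w(x)=\lambda^{-rk}\Big(R^j_{w^-}(x)\Psi_j\big(\lambda^kx-c_j(w)\big)+\eta^j_w(x)\Big),\qquad\|\eta^j_w\|_1\lesssim\eps+\frac D\lambda .
\end{equation}

To see this, write $R=R^j_{w^-}$ and $c=c_j(w)$, so that $\Delta^j_w(x)=\sum_{m\ne0}\hat K(m)e(-mc)R(x)e(m\lambda^kx)$. Choose $\sigma\in C_0^\infty(\R)$ with $(1+t)^{-r}=1+t\sigma(t)$ for $|t|\le1/2$. For $\xi$ in the spectrum of $R$, the bound \eqref{degree} gives
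$$\hat F_j(m\lambda^k+\xi)=\lambda^{-rk}\hat F_j(m)\Big(1+\frac{\xi}{m\lambda^k}\,\sigma\Big(\frac{\xi}{m\lambda^k}\Big)\Big).$$
Dilates of $\sigma$ are uniformly bounded multipliers on $L^1(\T)$, and $\|R'\|_1\lesssim D\lambda^{k-1}$ by Bernstein's inequality. So the terms containing $\sigma$ contribute $\lesssim\sum_{m\neq0}|m|^{-r-1}D/\lambda$ to $\|\eta^j_w\|_1$. The other terms add up to $\lambda^{-rk}R(x)\big(F_j*(K-1)\big)(\lambda^kx-c)$. By \eqref{indep}, replacing $F_j$ with $\tilde F_j$ here contributes at most $2\eps$. This proves \eqref{action}.

It follows from \eqref{action} and \eqref{indep} that $\|F*\mu_s\|_1\lesssim\lambda^{-r|s|}$ for all $s$. Hence the indices with $|s|\ge\ell+2$ contribute $\lesssim\lambda^{-r}\ell^{d-1}\lambda^{-r(\ell+1)}$ to $\|F*\mu\|_1$. There are $O(\ell^{d-2})$ indices with $|s|=\ell+1$ and some $s_j=0$. The remaining indices form the set
$$\mathcal S=\{s:\ |s|=\ell+1,\ s_j\ge1\ \forall j\},\qquad\#\mathcal S=\binom{\ell}{d-1}\asymp\ell^{d-1}.$$
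For $s\in\mathcal S$ we write $w_j=v_jz_j$, where $z_j$ is the last letter. Let $\mathcal V$ be the set of all tuples $v=(v_1,\dots,v_d)$ of total length $|v|=\ell+1-d$. Each $v\in\mathcal V$ determines $s\in\mathcal S$ by $s_j=|v_j|+1$, and each $s$ comes from $b^{|v|}$ tuples. Put
\begin{align*}
\Phi_v(t)&=b^{-d}\sum_{z\in\F_b^d}g(v_1z_1,\dots,v_dz_d)\prod_j\Psi_j\big(t_j-c_j(v_jz_j)\big),\\
f_v(x)&=b^{-|v|}\,\Phi_v(\lambda^{s_1}x_1,\dots,\lambda^{s_d}x_d)\prod_jR^j_{v_j}(x_j).
\end{align*}
Applying \eqref{action} in each variable, we obtain
\begin{equation}\label{reduction}
\lambda^{r(\ell+1)}\|F*\mu\|_1\ge\Big\|\sum_{v\in\mathcal V}f_v\Big\|_1-C\ell^{d-1}\Big(\eps+\frac D\lambda+\lambda^{-r}+\frac1\ell\Big).
\end{equation}

\medskip
\textbf{The functions $f_v$ are almost disjoint.}
At every point,
\begin{equation}\label{pointwise}
\Big|\sum_vf_v\Big|\ge\sum_v|f_v|-\sum_{v\ne v'}|f_vf_{v'}|^{1/2},
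\end{equation}
where the last sum is over ordered pairs. Indeed, if $|f_{v_0}|$ is the largest term, the left side is at least $\sum_v|f_v|-2\sum_{v\ne v_0}|f_v|$, and $|f_v|\le|f_vf_{v_0}|^{1/2}$.

From now on $\E$ is the expectation over the phases. By \eqref{indep} we have
$$\|f_v\|_1=b^{-|v|}\|\Phi_v\|_1\ge b^{-|v|}|\hat\Phi_v(1,\dots,1)|,$$
and
$$\hat\Phi_v(1,\dots,1)=b^{-d}\prod_j\hat\Psi_j(1)\cdot\sum_zg(v_1z_1,\dots,v_dz_d)\prod_je\big(-c_j(v_jz_j)\big).$$
As a function of the phases, the last sum is a combination of distinct characters. Its coefficients have modulus at least $1$ by \eqref{g}, so its mean absolute value is at least $1$. Thus
\begin{equation}\label{diag}
\E\sum_v\|f_v\|_1\ge(4b)^{-d}\,\#\mathcal S .
\end{equation}

For two words $w,w'$ put
$$O(w,w')=b^{-(|w|+|w'|)/2}\ \E\int\big(R^j_wR^j_{w'}\big)^{1/2},$$
which does not depend on $j$. Suppose that $w$ and $w'$ have $i$ and $i'$ letters, respectively, after their longest common prefix $w_0$. Then $(R^j_wR^j_{w'})^{1/2}$ is the product of $R^j_{w_0}$ and $i+i'$ factors of the form $u(\lambda^kx-c)$. The phases $c$ in these factors are independent of each other and of $R^j_{w_0}$. So the expected integral equals $\beta^{i+i'}$. For given $w$, $i$ and $i'$ there are at most $b^{i'}$ words $w'$. Hence, for every $k$,
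$$\sum_{|w|=k}\sum_{w'}O(w,w')\le\sum_{i,i'\ge0}(\sqrt b\,\beta)^{i+i'}=(1-\sqrt b\,\beta)^{-2},\qquad\sum_{|w|=k}O(w,w)=1 .$$
Since $|\Phi_v|\le bB^d$ and the phases for different $j$ are independent, we conclude that
\begin{equation}\label{off}
\E\sum_{v\ne v'}\int|f_vf_{v'}|^{1/2}\le bB^d\big((1-\sqrt b\,\beta)^{-2d}-1\big)\,\#\mathcal S\lesssim B^dD^{-1/2}\ell^{d-1}.
\end{equation}

\medskip
\textbf{Choice of the parameters.}
By \eqref{reduction}--\eqref{off}, there are $c_0,C_0>0$ depending only on $d,r,\alpha$ such that
$$\lambda^{r(\ell+1)}\,\E\|F*\mu\|_1\ge\ell^{d-1}\Big(c_0-C_0\Big(\eps+B^dD^{-1/2}+\frac D\lambda+\lambda^{-r}+\frac1\ell\Big)\Big).$$
We fix $\eps$, which determines $B$, then $D$, and then $\lambda$, so that the right side is at least $c_0\ell^{d-1}/2$ for all large $\ell$. Some choice of the phases then satisfies \eqref{goal}.

Given a large $N$, take the least $\ell$ with $\lambda^{\ell+1}>2^dN$. Then $\lambda^{\ell+1}\asymp N$ and $\ell\asymp\log N$, and \eqref{dual} gives $E_N(W^r_\infty)\gtrsim N^{-r}(\log N)^{d-1}$. The finitely many remaining values of $N$ only affect the constant, because $E_N(W^r_\infty)>0$. \qed

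\section{Proof of Theorem \ref{finite}}\label{s3}

The lower bound is one-dimensional. Let $\mu_N(x)$ be $e(2Nx_1)$ times the Fej\'er kernel of degree $N-1$ in $x_1$. Its spectrum lies in $\{N<\xi_1<3N\}$, and $\|\mu_N\|_p\asymp N^{1-1/p}$ with $\|\mu_N\|_1=1$. The function
\begin{equation}\label{example}
f=N^{-r-1+1/q}\mu_N
\end{equation}
belongs to a constant multiple of $W^r_q$, and for every $t\in\mathcal T(N)$ we have
$$\|f-t\|_\infty\ge\Big|\int(f-t)\overline{\mu_N}\Big|\asymp N^{-r+1/q}.$$

For the upper bound, fix a measure $\mu$ with $\|\mu\|\le1$ and $\hat\mu=0$ on $\Gamma(N)$. Let $n$ be the integer with $2^n\le N<2^{n+1}$.

\medskip
\textbf{Step 1. Changing the kernels inside the cross.}
In this step $(\kappa^j_k)_{k}$, $1\le j\le d$, are arbitrary admissible sequences, and $\kappa_s(x)=\prod_j\kappa^j_{s_j}(x_j)$. Fix an integer $h\ge0$. For $k\ge h$, let $\mathcal P_k$ be the space of trigonometric polynomials on $\T$ of degree at most $2^{k-h}$. For $k<h$, let $\mathcal P_k=\{0\}$. For a finite positive measure $\nu$ on $\T^d$ define
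$$\delta_s(\nu,x)=\inf_{P_j\in\mathcal P_{s_j}}\int\prod_{j=1}^d\big|\kappa^j_{s_j}(x_j-y_j)-P_j(y_j)\big|\,d\nu(y).$$
As an infimum of continuous functions of $x$, this is measurable. In Section \ref{s4} we prove that
\begin{align}
\label{key}\sum_{s\in\N_0^d}2^{|s|}\int_{\T^d}\delta_s(\nu,x)^p\,dx&\lesssim(h+1)^d\|\nu\|^p,\qquad1<p<\infty,\\
\label{key infty}\sup_x\sum_{s\in\N_0^d}\delta_s(\nu,x)&\lesssim(h+1)^d\|\nu\|,
\end{align}
with constants independent of $h$ and $\nu$.

Put $G_s=\kappa_s*\mu$. If $|s|\le n-2d$, then $\kappa_s\in\mathcal T(N)$ and $G_s=0$. Let $|s|=m>n-2d$, and take $h=h_m:=m-n+2d$. Expand the product
$$\prod_j\big(\kappa^j_{s_j}(x_j-y_j)-P_j(y_j)\big)$$
as a function of $y$. A term that contains some $P_j$ either vanishes or has spectrum on which
$$\prod_j\max(1,|\xi_j|)\le2^{m-h+2d}\le N.$$
The measure $\mu$ annihilates all such terms. So the integral of the product against $\mu$ equals $G_s(x)$ for every choice of the $P_j$, and therefore $|G_s(x)|\le\delta_s(|\mu|,x)$. Now \eqref{key} and \eqref{key infty} give
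\begin{equation}\label{layer}
\sum_{|s|=m}2^{m}\|G_s\|_p^p\lesssim(h_m+1)^d\quad(1<p<\infty),\qquad\Big\|\sum_{|s|=m}|G_s|\Big\|_\infty\lesssim(h_m+1)^d .
\end{equation}

\medskip
\textbf{Step 2. Summation.}
We now use the kernels from \eqref{blocks}. With $U_m=\sum_{|s|=m}G_s$, we have $F*\mu=\sum_{m>n-2d}2^{(1-r)m}U_m$. We claim that
\begin{equation}\label{U}
\|U_m\|_p\lesssim2^{-m/p}(h_m+1)^d,\qquad1<p\le\infty .
\end{equation}

Let $\tilde A_s$ be the sum of the operators $A_{s'}$ with $\max_j|s'_j-s_j|\le1$, so that $\tilde A_sG_s=G_s$. The map $(f_s)\mapsto\sum_s\tilde A_sf_s$ is bounded from $\ell^1(L^1)$ to $L^1$ by the triangle inequality, and from $\ell^2(L^2)$ to $L^2$ by Parseval's theorem. Interpolation gives $\|U_m\|_p^p\lesssim\sum_{|s|=m}\|G_s\|_p^p$ for $1<p\le2$, so in this range \eqref{U} follows from the first estimate in \eqref{layer}. The second estimate there gives \eqref{U} for $p=\infty$, and H\"older's inequality covers $2<p<\infty$.

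Since $q<\infty$, we may take $p=q'$ in \eqref{U}. As $r>1/q$,
$$\|F*\mu\|_{q'}\lesssim\sum_{m>n-2d}2^{-m(r-1/q)}(m-n+2d+1)^d\lesssim N^{-r+1/q}.$$
In view of \eqref{dual}, this proves the theorem, once \eqref{key} and \eqref{key infty} are established.

\section{Proof of the inequalities \eqref{key} and \eqref{key infty}}\label{s4}

Let $(\kappa_k)$ be an admissible sequence. For $k\ge h$ put
$$V_k(t)=\Big(\frac{\sin\pi Lt}{L\sin\pi t}\Big)^2,\quad L=2^{k-h},\qquad\omega_k(t)=\min\Big\{2^k|t|,\ 1,\ \frac{2^{h-k}}{|t|}\Big\}.$$
Then $V_k\in\mathcal P_k$, $V_k(0)=1$, $|1-V_k(t)|\lesssim L|t|$ and $|V_k(t)|\lesssim\min\{1,(L|t|)^{-1}\}$. Also,
\begin{equation}\label{omega}
\sum_{k\ge h}\omega_k(t)\lesssim h+1\qquad\text{for all }t\in\T .
\end{equation}
We will subtract from the kernel a multiple of $V_k$ that makes it vanish at a chosen point $a$. For all $x,a,y\in\T$,
\begin{equation}\label{corrected}
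\big|\kappa_k(x-y)-\kappa_k(x-a)V_k(y-a)\big|\lesssim(1+2^k|x-a|)\,\omega_k(y-a).
\end{equation}
Indeed, the left side is $\lesssim2^k|y-a|$ by the derivative bound in \eqref{adm} and the bound for $1-V_k$. For the other two entries in the minimum, we estimate the two terms separately, using the decay of $V_k$ and
$$|\kappa_k(x-y)|\lesssim\frac1{1+2^k|x-y|}\le\frac{1+2^k|x-a|}{1+2^k|y-a|}.$$

To prove \eqref{key infty}, use \eqref{corrected} with $a=x_j$ in each variable with $s_j\ge h$, and use $|\kappa^j_{s_j}|\lesssim1$ in each variable with $s_j<h$. By \eqref{omega}, the sum over $s$ of the resulting integrands is $\lesssim(h+1)^d$.

We next prove \eqref{key} in one variable, where the definition of $\delta_k(\nu,x)$ makes sense as it stands. We may assume that $\|\nu\|=1$. For $k<h$, Minkowski's inequality gives $2^k\int\delta_k(\nu,x)^pdx\le2^k\|\kappa_k\|_p^p\lesssim1$, so these terms contribute $\lesssim h$. For $k\ge h$ and $a\in\T$ put
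$$m_k(a)=\nu\{y:|y-a|\le2^{-k}\},\qquad\Omega_k(a)=\int\omega_k(y-a)\,d\nu(y).$$
Note that $m_k(a)>0$ for $\nu$-almost every $a$. Our first claim is that
\begin{equation}\label{to points}
2^k\int\delta_k(\nu,x)^p\,dx\lesssim\int m_k(a)^{p-2}\min\{m_k(a),\Omega_k(a)\}\,d\nu(a).
\end{equation}

Divide $\T$ into $2^k$ half-open arcs of equal length. For such an arc $J$, let $\rho(x,J)=1+2^k\operatorname{dist}(x,J)$. Put $M=3/(p-1)$. Given $x$, let $J$ be an arc that maximizes $\nu(J)\rho(x,J)^{-M}$, and write $\rho=\rho(x,J)$. By maximality, $\nu(J)>0$, and each neighbour of $J$ has measure at most $2^M\nu(J)$. Thus
\begin{equation}\label{dominant}
m_k(a)\asymp\nu(J)\qquad\text{for all }a\in J .
\end{equation}
Taking $P=0$ and using \eqref{adm} and maximality once more, we get
$$\delta_k(\nu,x)\lesssim\sum_{J'}\nu(J')\rho(x,J')^{-M-2}\lesssim\nu(J)\rho^{-M}.$$
On the other hand, \eqref{corrected} gives $\delta_k(\nu,x)\lesssim\rho\,\Omega_k(a)$ for every $a\in J$. Since $1-M(p-1)=-2$, the two bounds together yield
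$$\delta_k(\nu,x)^p\lesssim\rho^{-2}m_k(a)^{p-1}\min\{m_k(a),\Omega_k(a)\},\qquad a\in J .$$
We average this over $a\in J$ with respect to $\nu$, use \eqref{dominant}, and then add the corresponding terms for all the other arcs. This gives
$$\delta_k(\nu,x)^p\lesssim\sum_{J'}\rho(x,J')^{-2}\int_{J'}m_k(a)^{p-2}\min\{m_k(a),\Omega_k(a)\}\,d\nu(a).$$
Since $2^k\int\rho(x,J')^{-2}dx\lesssim1$, the claim \eqref{to points} follows.

We now fix $a$ and sum over $k$, grouping the scales by the size of $m_k(a)$. For $i\ge0$ let
$$\mathcal K_i=\{k\ge h:\ 2^{-i-1}<m_k(a)\le2^{-i}\}.$$
Our second claim is that
\begin{equation}\label{level}
\sum_{k\in\mathcal K_i}\min\{m_k(a),\Omega_k(a)\}\lesssim(h+i+1)2^{-i}.
\end{equation}
Suppose that $\mathcal K_i$ is nonempty, and let $k_0$ be its least element. Split the integral defining $\Omega_k(a)$ at $|y-a|=2^{-k_0}$. The inner part of $\nu$ has mass at most $2^{-i}$, so by \eqref{omega} it contributes $\lesssim(h+1)2^{-i}$ in total. On the outer part $\omega_k(y-a)\le2^{h+k_0-k}$, and
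$$\sum_{k\ge k_0}\min\{2^{-i},2^{h+k_0-k}\}\lesssim(h+i+1)2^{-i}.$$
This proves \eqref{level}. Combining it with \eqref{to points}, and using $p>1$, we obtain
$$\sum_{k\ge h}2^k\int\delta_k(\nu,x)^p\,dx\lesssim\sum_{i\ge0}(h+i+1)2^{-i(p-1)}\lesssim h+1 .$$
So \eqref{key} holds in one variable.

Finally, we argue by induction on the number of variables. Write $s=(s_1,s')$ and $x=(x_1,x')$. Fix $s_1$, $x_1$ and $P_1\in\mathcal P_{s_1}$. Let $\nu'$ be the projection onto the last $d-1$ variables of the positive measure
$$|\kappa^1_{s_1}(x_1-y_1)-P_1(y_1)|\,d\nu(y).$$
Then $\delta_s(\nu,x)\le\delta_{s'}(\nu',x')$ for all $s'$ and $x'$. By the induction hypothesis,
$$\sum_{s'}2^{|s'|}\int\delta_s(\nu,x)^p\,dx'\lesssim(h+1)^{d-1}\|\nu'\|^p .$$
The left side does not depend on $P_1$. The infimum of $\|\nu'\|$ over $P_1$ is $\delta_{s_1}(\nu_1,x_1)$, where $\nu_1$ is the projection of $\nu$ onto the first variable. We take this infimum, multiply by $2^{s_1}$, integrate in $x_1$ and sum over $s_1$. The one-variable case then gives \eqref{key}. \qed

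\section{Nikol'skii and Besov classes}\label{s5}

The same arguments apply to the Besov classes. For $1\le q,\theta\le\infty$, let $B^r_{q,\theta}$ be the set of functions $f$ for which the sequence $a_s=2^{r|s|}\|A_sf\|_q$ has norm at most $1$ in $\ell^\theta$. Thus $B^r_{q,\infty}=H^r_q$.

\begin{theorem}\label{besov}
Let $d\ge2$, $1\le q,\theta\le\infty$ and $r>1/q$.
\begin{enumerate}
\item If $q=\infty$, then $E_N(B^r_{q,\theta})\asymp N^{-r}(\log N)^{(d-1)(1-1/\theta)}$.
\item If $q<\infty$ and $\theta<\infty$, then $E_N(B^r_{q,\theta})\asymp N^{-r+1/q}$.
\item If $q<\infty$, then for every $\eps>0$,
$$N^{-r+1/q}\lesssim E_N(H^r_q)\lesssim_\eps N^{-r+1/q}(\log N)^\eps .$$
\end{enumerate}
\end{theorem}

\begin{proof}
Let $2^n\le N<2^{n+1}$. The blocks $A_sf$ with $|s|\le n-d$ belong to $\mathcal T(N)$. Summing the norms of the others and applying H\"older's inequality gives the upper bound in (1).

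For the lower bound, use Theorem \ref{endpoint} to choose $f\in W^r_\infty$ at distance $\gtrsim2^{-rn}n^{d-1}$ from $\mathcal T(N)$. By \eqref{blocks}, $\|A_sf\|_\infty\lesssim2^{-r|s|}$. If $C$ is a large constant, the blocks with $|s|>n+C$ have total norm less than half of this distance. Hence $\sum_{n-d<|s|\le n+C}A_sf$ is also at distance $\gtrsim2^{-rn}n^{d-1}$ from $\mathcal T(N)$. This sum belongs to $C'n^{(d-1)/\theta}B^r_{\infty,\theta}$, which proves (1).

The lower bounds in (2) and (3) come from the function \eqref{example}. For the upper bounds, let $f\in B^r_{q,\theta}$ and let $\mu$ be as in Section \ref{s3}. The kernel of $\tilde A_s$ is even and has the form $2^{|s|}\kappa_s$ with admissible factors. So \eqref{layer} applies to $G_s=2^{-|s|}\tilde A_s\mu$, and
$$\int f\,d\mu=\sum_{|s|>n-2d}2^{|s|}\int(A_sf)\,G_s .$$
Take a finite $p$ with $1<p\le q'$, and put $\gamma_s=2^{|s|/p}\|G_s\|_p$. Nikol'skii's inequality gives $\|G_s\|_{q'}\lesssim2^{-|s|/q'}\gamma_s$. Therefore
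$$\Big|\int f\,d\mu\Big|\lesssim\sum_{m>n-2d}2^{-m(r-1/q)}\sum_{|s|=m}a_s\gamma_s,\qquad\sum_{|s|=m}\gamma_s^p\lesssim(h_m+1)^d .$$
If $\theta<\infty$, we choose $p\le\theta'$, and the inner sum is $\lesssim(h_m+1)^d$. If $\theta=\infty$, the inner sum is $\lesssim(m+1)^{(d-1)/p'}(h_m+1)^d$, and we choose $p$ close to $1$. Summation over $m$ and duality complete the proof.
\end{proof}

The only case in which we do not obtain the exact order is that of $H^r_q$ with $q<\infty$. The factor $(\log N)^\eps$ comes from the failure of \eqref{key} at $p=1$. Since the loss in \eqref{level} is only linear in $i$, we expect a much smaller factor.

\begin{conjecture}
If $1\le q<\infty$ and $r>1/q$, then for $N\ge16$,
$$E_N(H^r_q)\lesssim N^{-r+1/q}(\log\log N)^d .$$
\end{conjecture}

\end{document}
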